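# Removable sets for the Laplacian: short proofs of the Hinz–Masamune–Suzuki theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinz, Masamune and Suzuki determined, in terms of Hausdorff measures, how large a closed set can be removed from a complete Riemannian manifold without destroying the essential self-adjointness of the Laplacian. We prove their theorem, including the logarithmic case and its $L^p$ version, without capacities, heat kernel estimates or maximal functions. The main step is a pointwise inequality for gluing bump functions that overlap arbitrarily. Independently, we give a short proof of their truncation theorem on metric measure spaces under weaker hypotheses, and recover their general removability criteria.

## 1. Introduction

Let $M$ be a complete Riemannian manifold of dimension $d$, with volume $\mu$ and Laplacian $\Delta$. Throughout, $1<p<\infty$ and $q=p/(p-1)$.

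A *gauge* is a nondecreasing right-continuous function $h$ on $[0,\infty)$ with $h(0)=0$ and $0<h(2r)\le Ch(r)$ for $r>0$. Its Hausdorff measure is denoted by $\mathcal H^h$. Put
$$
h_*(r)=\begin{cases} r^{d-2p}, & d>2p,\\ (1+\log_+\frac1r)^{1-p}, & d=2p.\end{cases}
$$

The proof of the main theorem quotes two classical results. Both are also used in [HMS].

* **Strichartz's theorem** [St, Theorems 2.4 and 3.5]. The space $C_c^\infty(M)$ is a core for the generator of the heat semigroup on $L^p(M)$. Equivalently, $(1-\Delta)C_c^\infty(M)$ is dense in $L^p(M)$.
* **Frostman's lemma** [AH, Theorem 5.1.12]. A compact set $K\subset\mathbb R^d$ with $\mathcal H^h(K)>0$ carries a probability measure $\nu$ with $\nu(B(y,r))\le Ch(r)$ for all balls.

Call a closed set $\Sigma\subset M$ *removable* if $C_c^\infty(M\setminus\Sigma)$ is still a core, that is, if $(1-\Delta)C_c^\infty(M\setminus\Sigma)$ is dense in $L^p(M)$. When $\mu(\Sigma)=0$, this is equivalent to $L^p$-uniqueness of $\Delta|_{C_c^\infty(M\setminus\Sigma)}$ [Eb, Theorem 1.2]. For $p=2$ it is essential self-adjointness.

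**Theorem A.** *Let $d\ge 2p$ and let $\Sigma\subset M$ be closed.*

*(a) If $\mathcal H^{h_*}(K)<\infty$ for every compact $K\subset\Sigma$, then $\mu(\Sigma)=0$ and $\Sigma$ is removable.*

*(b) If $\Sigma$ is removable, then $\mathcal H^h(\Sigma)=0$ for every gauge $h$ such that*
$$
\int_0^1\Big(\frac{h(r)}{r^{d-2p}}\Big)^{q-1}\frac{dr}{r}<\infty. \tag{1}
$$

The case $p=2$ contains the theorem displayed in the introduction of [HMS], which is Theorem 8 there. Indeed, for $d>4$ the gauge $r^{d-4+\varepsilon}$ satisfies (1). For $d=4$, Tonelli's theorem turns (1) into their condition $\int_0^1(-\log r)\,dh(r)<\infty$.

### Known results and proofs

Points and submanifolds were treated in [CdV] and [Ma]. For general closed sets, the proof in [HMS] works with capacities built from Neumann heat kernels of convex balls. It uses two-sided Li–Yau bounds, a logarithmic gradient estimate, Stein's maximal theorem, a truncation theorem for potentials, the minimax theorem and a partition of unity.

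Pigola, Valtorta and Veronelli [PVV] study the related $L^p$-positivity preserving property. They treat compact sets of dimension strictly below or above the threshold, and the threshold itself under a Minkowski condition. Bisterzo, Lincastri and Veronelli [BLV] recently proved removability under local finiteness of a generalized Hausdorff measure for all $p\le d/2$, and also for Schrödinger operators. They transplant Euclidean cutoffs to coordinate charts and treat the case $d=2p$ separately.

One can also deduce Theorem A from the Euclidean theory, using charts and elliptic estimates. For $d>2p$, the cutoffs needed in (a) come from the Harvey–Polking partition of unity on dyadic cubes ordered by size [HP]. For $d=2p$, the standard route uses Bessel capacities, their comparison with Hausdorff measures, and the truncation theorem of Maz'ya and Adams–Polking [AH, §§3.3 and 5.1].

### What is new

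The contribution to Theorem A is its proof, in Sections 2 and 3. For $p=2$, the required cutoff is simply
$$
\varphi=\theta\Big(\sum_i\eta_i^4\Big),
$$
where $\theta$ is a smooth step function and the $\eta_i$ are radial bumps. Lemma 1, which I have not found in the literature, bounds $\Delta\varphi$ pointwise without any information on how the bumps overlap. The power and logarithmic cases therefore have the same proof, and none of the tools listed above is needed. Part (b) follows the classical strategy of testing with a Frostman measure, with Green's formula in place of heat kernel bounds.

Sections 4 and 5 are not needed for Theorem A. They treat the general theory of [HMS] on metric measure spaces. Section 4 proves the truncation theorem [HMS, Theorem 2] in a pointwise form, without the strong Feller property and without its two restrictions on the parameters. Section 5 derives the capacity and Hausdorff criteria. We do not repeat the applications to sub-Riemannian and RCD spaces in [HMS, §§11–12].

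## 2. Proof of Theorem A(a)

Fix a smooth $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Write
$$
Qu=|\Delta u|+|\nabla u|^2 .
$$

**Lemma 1 (gluing).** *Let $\eta_1,\dots,\eta_N$ be smooth functions with values in $[0,1]$. Put $k=\lceil 2p\rceil$, $s=\sum_i\eta_i^k$ and $\varphi=\theta(s)$. Then*
$$
(Q\varphi)^p\le C_p\sum_i(Q\eta_i)^p \quad\text{pointwise}.
$$

*Proof.* Let $T=\sum_i\eta_i^{k-2}Q\eta_i$. The chain rule and the Cauchy–Schwarz inequality give
$$
|\Delta s|\le k^2T,\qquad |\nabla s|^2\le k^2\Big(\sum_i\eta_i^{k/2}\cdot\eta_i^{k/2-1}|\nabla\eta_i|\Big)^2\le k^2sT .
$$
Where $s\ge1$ we have $Q\varphi=0$. Where $s<1$, Hölder's inequality gives
$$
Q\varphi\le C\big(|\Delta s|+|\nabla s|^2\big)\le CT\le C\Big(\sum_i\eta_i^{(k-2)q}\Big)^{1/q}\Big(\sum_i(Q\eta_i)^p\Big)^{1/p}.
$$
Since $k\ge2p$, we have $(k-2)q\ge k$. So the first sum is at most $s<1$. ∎

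The only geometry we need is the following. Given a compact $K\subset M$, there are $R\in(0,\frac12)$ and $C$ such that, for every $x\in K$, the function $\rho=\operatorname{dist}(x,\cdot)$ is smooth on $\{0<\rho<2R\}$ and satisfies there
$$
|\nabla\rho|=1,\qquad \Big|\Delta\rho-\frac{d-1}{\rho}\Big|\le C\rho,\qquad \operatorname{area}\{\rho=t\}\le Ct^{d-1}. \tag{2}
$$
Indeed, the volume density $J$ in normal coordinates is smooth, $J=1+O(\rho^2)$, and $\Delta\rho=(d-1)/\rho+\partial_\rho\log J$.

Now fix $f\in C_c^\infty(M)$ and let $K=\Sigma\cap\operatorname{supp}f$.

**One ball.** Let $x\in K$ and let $r>0$ be small. Put $r'=2r$ if $d>2p$, and $r'=\sqrt r$ if $d=2p$. Set
$$
\ell=\log(r'/r)\ge\log 2,\qquad \eta=\theta\big(\ell^{-1}\log(r'/\rho)\big).
$$
Then $\eta$ is smooth, equals $1$ on $B(x,r)$, and vanishes outside $B(x,r')$. By (2), $Q\eta\le C\ell^{-1}\rho^{-2}$ on the annulus in between. Hence, uniformly in $x\in K$ as $r\to0$,
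$$
\int(Q\eta)^p\,d\mu\le C\ell^{-p}\int_r^{r'}t^{d-2p-1}dt\le Ch_*(r),\qquad
\mu(\operatorname{supp}\eta)\le C(r')^d=o(h_*(r)). \tag{3}
$$

**Many balls.** Let $\delta>0$ be small. Since $K$ is compact and $h_*$ is continuous, we can cover $K$ by finitely many open balls $B(x_i,r_i)$ with
$$
x_i\in K,\qquad r_i<\delta,\qquad \sum_ih_*(r_i)\le\mathcal H^{h_*}(K)+1 .
$$
Glue the corresponding bumps by Lemma 1. We obtain $\varphi_\delta\in C_c^\infty(M)$ with values in $[0,1]$ and equal to $1$ near $K$. Let $S_\delta$ be its support. By (3),
$$
\sup_\delta\|Q\varphi_\delta\|_p<\infty,\qquad \mu(S_\delta)\to0\quad(\delta\to0).
$$
In particular $\mu(K)=0$. As $f$ is arbitrary, $\mu(\Sigma)=0$.

**Conclusion.** Suppose $w\in L^q(M)$ annihilates $(1-\Delta)C_c^\infty(M\setminus\Sigma)$. We have $f-\varphi_\delta f\in C_c^\infty(M\setminus\Sigma)$. The product rule gives
$$
|(1-\Delta)(\varphi_\delta f)|\le C_f(1+Q\varphi_\delta)\mathbf 1_{S_\delta}.
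$$
Therefore
$$
\Big|\int w\,(1-\Delta)f\,d\mu\Big|=\Big|\int w\,(1-\Delta)(\varphi_\delta f)\,d\mu\Big|\le C\|w\mathbf 1_{S_\delta}\|_q\longrightarrow0 .
$$
Thus $w$ annihilates $(1-\Delta)C_c^\infty(M)$, and $w=0$ by Strichartz's theorem. So $\Sigma$ is removable. ∎

## 3. Proof of Theorem A(b)

The following estimate goes back to Maz'ya and Khavin [MK] in the Euclidean case. We prove it by summation by parts. The proof works in any metric measure space.

**Lemma 2.** *Let $d\ge2p$, $0<R\le\frac12$, and let $h$ satisfy (1). Let $\nu$ be a probability measure on a compact set $K$. Suppose that for $r\le R$ we have $\nu(B(y,r))\le Ch(r)$ for all $y$, and $\mu(B(x,r))\le Cr^d$ for all $x\in K$. Then*
$$
U(y)=\int_{B(y,R)}\operatorname{dist}(x,y)^{2-d}\,d\nu(x)
$$
*belongs to $L^q(\mu)$.*

*Proof.* For $j\ge0$ put
$$
r_j=2^{-j}R,\qquad a_j(y)=r_j^{2-d}\nu(B(y,r_j)),\qquad b_j=r_j^{2-d}h(r_j).
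$$
Then $U\le C\sum_ja_j$ and $a_j\le Cb_j$. By Fubini's theorem, $\int a_j\,d\mu\le C4^{-j}$.

Telescoping and the mean value theorem give, for any nonnegative numbers $a_j$ and any $m>1$,
$$
\Big(\sum_ja_j\Big)^m\le m\sum_ja_j\Big(\sum_{i\le j}a_i\Big)^{m-1}. \tag{4}
$$
Let $T_j=\sum_{i\le j}2^{j-i}b_i^{q-1}$. Summing the bounds $b_i\le(2^{i-j}T_j)^{1/(q-1)}$ over $i\le j$ gives $(\sum_{i\le j}b_i)^{q-1}\le CT_j$. Hence
$$
\int U^q\,d\mu\le C\sum_j4^{-j}T_j\le C\sum_i4^{-i}b_i^{q-1}\le C\sum_i\Big(\frac{h(r_i)}{r_i^{d-2p}}\Big)^{q-1},
$$
where the last step uses $(p-1)(q-1)=1$. The last sum is finite by (1) and the monotonicity of $h$. ∎

Suppose now that $\mathcal H^h(\Sigma)>0$. Then $\mathcal H^h(K)>0$ for some compact $K\subset\Sigma$ contained in a bi-Lipschitz chart. Since $h$ is doubling, Frostman's lemma gives a probability measure $\nu$ on $K$ with $\nu(B(y,r))\le Ch(r)$ for all balls of $M$. By (2), Lemma 2 applies.

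For $x\in K$ put $\Psi=\theta(2-2\rho/R)\,\rho^{2-d}$. By (2),
$$
\Delta\rho^{2-d}=(2-d)\rho^{1-d}\Big(\Delta\rho-\frac{d-1}\rho\Big)=O(\rho^{2-d}).
$$
So $|\Psi|+|\Delta\Psi|\le C\rho^{2-d}\mathbf 1_{\{\rho<R\}}$ away from $x$. For $u\in C_c^\infty(M)$, Green's formula on $M\setminus B(x,\varepsilon)$ gives, as $\varepsilon\to0$,
$$
(d-2)\,|\mathbb S^{d-1}|\,u(x)=\int_{M\setminus\{x\}}(u\,\Delta\Psi-\Psi\,\Delta u)\,d\mu .
$$
Integrating in $x$ against $\nu$, we get
$$
\Big|\int u\,d\nu\Big|\le C\int U\,(|u|+|\Delta u|)\,d\mu\le C\|U\|_q\big(\|u\|_p+\|\Delta u\|_p\big).
$$
Thus $u\mapsto\int u\,d\nu$ is a nonzero functional on $C_c^\infty(M)$ that is continuous in the graph norm and vanishes on $C_c^\infty(M\setminus\Sigma)$. The latter space is therefore not a core. This completes the proof of Theorem A. ∎

## 4. The truncation theorem

We now take the general setting of [HMS]. Let $(X,\varrho)$ be a locally compact separable metric space with a Radon measure $\mu$ of full support. Let $\mathcal E$ be a regular strongly local Dirichlet form with carré du champ $\Gamma$, so that $\mathcal E(u,u)=\int\Gamma(u)\,d\mu$.

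Write $P_t$ for the semigroup, $\mathcal L$ for its generator, $\mathcal D_p$ for the domain of $\mathcal L$ in $L^p$, and $|\nabla u|=\Gamma(u)^{1/2}$. Fix any $\lambda>0$ and put
$$
G=(\lambda-\mathcal L)^{-1}=\int_0^\infty e^{-\lambda s}P_s\,ds .
$$
We use two standard results.

* **Chain rule** [BH, Corollary I.6.1.4]. Let $u\in\mathcal D_1\cap\mathcal D_2$ and $\Phi\in C^2(\mathbb R)$, with $\Phi(0)=0$ and $\Phi''$ bounded. Then $\Phi(u)\in\mathcal D_1$ and $\mathcal L\Phi(u)=\Phi'(u)\mathcal Lu+\Phi''(u)\Gamma(u)$. (The reference assumes $\Phi'(0)=0$; subtract $\Phi'(0)u$.)
* **Maximal ergodic theorem** [DS, §VIII.7]. For $f\ge0$ let $f^*=\sup_{t}\frac1t\int_0^tP_sf\,ds$, the supremum being over rational $t>0$. Then $\|f^*\|_p\le C_p\|f\|_p$ and $\|f^*\|_\infty\le\|f\|_\infty$.

Letting $t\to0$ shows that $f\le f^*$. A nonincreasing weight $w\ge0$ is a superposition of indicators of intervals $(0,t)$. Hence, for every $\beta>0$,
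$$
\int_0^\infty w(s)P_{\beta s}f\,ds\le f^*\int_0^\infty w(s)\,ds. \tag{5}
$$
In particular, $\lambda Gf\le f^*$.

Our hypothesis is that, for some $c,\alpha>0$,
$$
|\nabla P_tg|\le c\,t^{-1/2}P_{\alpha t}g\quad\text{a.e.},\qquad 0<t\le1,\quad 0\le g\in C_c(X). \tag{LG}
$$

**Theorem B.** *Assume (LG). Let $F\in C^2(0,\infty)$ satisfy $|t^{i-1}F^{(i)}(t)|\le\Lambda$ for $i=0,1,2$, and set $F(0)=0$. If $0\le f\in L^p$, then $F(Gf)\in\mathcal D_p$ and*
$$
|(\lambda-\mathcal L)F(Gf)|\le C\Lambda f^*\quad\text{a.e.},
$$
*where $C=C(c,\alpha,\lambda)$. Consequently*
$$
\|(\lambda-\mathcal L)F(Gf)\|_p\le CC_p\Lambda\|f\|_p,\qquad \|\mathcal LF(Gf)\|_\infty\le(C+1)\Lambda\|f\|_\infty .
$$

This contains [HMS, Theorem 2]. That theorem assumes (LG) for all $t$ with constant $c_1e^{c_2t}$. It also assumes the strong Feller property, $1\le\alpha<2$, and $\lambda>2c_2/(2-\alpha)$.

As in [HMS] and [AH, §3.3], we combine the chain rule with a multiplicative inequality of Hedberg's type [He]. The simplification is to derive that inequality from the bound $P_tu\le e^{\lambda t}u$, by imitating the Taylor-formula proof of the Landau–Glaeser inequality $|v'|^2\le2v\sup|v''|$ for $v\ge0$.

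**Lemma 3.** *Assume (LG). If $0\le f\in L^2$ and $u=Gf$, then $\Gamma(u)\le C\,u\,f^*$ a.e.*

*Proof.* The spectral theorem gives $\mathcal E(P_sg,P_sg)\le s^{-1}\|g\|_2^2$. So (LG) extends by density to all $0\le g\in L^2$, and the integral in
$$
u=e^{-\lambda t}P_tu+\int_0^te^{-\lambda s}P_sf\,ds
$$
converges absolutely in the form domain. This identity also shows that $P_tu\le e^{\lambda t}u$ for all $t>0$.

The map $v\mapsto|\nabla v|$ is sublinear and continuous from the form domain to $L^2$. Apply it to the identity and use (LG) and (5). For $0<t\le1$,
$$
|\nabla u|\le c\,t^{-1/2}P_{\alpha t}u+c\int_0^ts^{-1/2}P_{\alpha s}f\,ds\le c\,e^{\alpha\lambda}\,t^{-1/2}u+2c\,t^{1/2}f^* .
$$
Outside one null set, the final bound holds for all rational $t$, and hence for all $t\in(0,1]$. Where $u>0$, take $t=\lambda u/f^*\le1$. Where $u=0$, let $t\to0$. ∎

*Proof of Theorem B.* Choose $0\le f_n\uparrow f$ with $f_n\in L^1\cap L^\infty$. Put
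$$
u_n=Gf_n,\qquad F_n(t)=F(t+\tfrac1n)-F(\tfrac1n)\quad(t\ge0).
$$
Then $F_n$ satisfies the same three bounds as $F$. It also extends to a $C^2$ function on $\mathbb R$ with bounded second derivative. By the chain rule, $F_n(u_n)=Gg_n$, where
$$
g_n=\lambda F_n(u_n)+F_n'(u_n)(f_n-\lambda u_n)-F_n''(u_n)\Gamma(u_n).
$$
Lemma 3 gives
$$
|g_n|\le\Lambda(2\lambda u_n+f_n+Cf_n^*)\le C\Lambda f^* .
$$
So a subsequence of $(g_n)$ converges weakly in $L^p$ to some $g$ with $|g|\le C\Lambda f^*$. Since $|F_n(u_n)|\le\Lambda Gf$, dominated convergence gives $F_n(u_n)\to F(Gf)$ in $L^p$. Hence $F(Gf)=Gg$. The norm bounds follow from the maximal theorem and $\lambda|F(Gf)|\le\Lambda f^*$. ∎

## 5. The criteria on metric measure spaces

We keep the setting of Section 4 and write $\|u\|_{\mathcal D}=\|(\lambda-\mathcal L)u\|_p$. Note that $\lambda\|u\|_p\le\|u\|_{\mathcal D}$.

Let $\mathcal A$ be a vector space of Borel functions that is a core for $\mathcal L$ in $L^p$. Write $\mathcal A_c$ for its compactly supported elements, and $\mathcal A(V)$, $\mathcal A_c(V)$ for the elements of these spaces supported in $V$. For compact $K$ set
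$$
\operatorname{cap}(K)=\inf\{\|e\|_{\mathcal D}^p: e\in\mathcal A,\ e=1\text{ near }K\}.
$$
For other sets, take the supremum over compact subsets.

The semigroup is *strong Feller* if it is given by kernels mapping $L^\infty$ into $C_b(X)$. In that case $Gf$ is defined at every point for $f\ge0$, and we set
$$
\operatorname{Cap}(E)=\inf\{\|f\|_p^p: f\ge0,\ Gf\ge1\text{ on }E\}.
$$
Taking suprema of admissible functions shows that $\operatorname{Cap}$ is countably subadditive.

The conditions on $\mathcal A$ used in [HMS] are the following.

* **(B)** For every compact $K$, some $e\in\mathcal A$ equals $1$ near $K$.
* **(L$^\infty$)** $\mathcal A\subset\mathcal D_1$ is an algebra, and $f$, $\Gamma(f)$, $\mathcal Lf$ are bounded for all $f\in\mathcal A$.
* **($\Gamma_p$)** $\|\,|\nabla f|\,\|_p\le C\|f\|_{\mathcal D}$ for all $f\in\mathcal A$.
* **(F)** There is $F\in C^2(\mathbb R)$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$, such that $F(Gf)\in\mathcal A$ whenever $0\le f\in L^1\cap L^\infty$.

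Parts (i) and (ii) below are [HMS, Theorem 1], and part (iii) links the two capacities. These are the standard deductions, as in [HMS].

**Theorem C.** *Let $\Sigma\subset X$ be closed.*

*(i) Assume (B). If $\mathcal A(X\setminus\Sigma)$ is a core, then $\operatorname{cap}(\Sigma)=0$.*

*(ii) Assume (L$^\infty$), ($\Gamma_p$) and $\operatorname{cap}(\Sigma)=0$. Then $\mu(\Sigma)=0$. If $\Sigma$ is compact, then $\mathcal A(X\setminus\Sigma)$ is a core. If $\mathcal A_c$ is a core, then so is $\mathcal A_c(X\setminus\Sigma)$.*

*(iii) Let $P_t$ be strong Feller. Under (LG) and (F), $\operatorname{cap}\le C\operatorname{Cap}$. Under (L$^\infty$), $\operatorname{cap}(\Sigma)=0$ implies $\operatorname{Cap}(\Sigma)=0$.*

*Proof.* (i) Let $K\subset\Sigma$ be compact and let $e\in\mathcal A$ equal $1$ near $K$. Choose $e_n\in\mathcal A(X\setminus\Sigma)$ with $\|e-e_n\|_{\mathcal D}\to0$. Each $e-e_n$ equals $1$ near $K$, so $\operatorname{cap}(K)=0$.

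(ii) For compact $K$ we have $\lambda^p\mu(K)\le\operatorname{cap}(K)$, so $\mu(\Sigma)=0$. Let $f\in\mathcal A$ be such that $K=\Sigma\cap\operatorname{supp}f$ is compact. Choose $e_n\in\mathcal A$ equal to $1$ near $K$, with $\|e_n\|_{\mathcal D}\to0$. Then $f-e_nf\in\mathcal A$ is supported in $\operatorname{supp}f\setminus\Sigma$. The product rule [BH, Theorem I.4.2.1],
$$
\mathcal L(e_nf)=e_n\mathcal Lf+f\mathcal Le_n+2\Gamma(e_n,f),
$$
gives $\|e_nf\|_{\mathcal D}\le C_f\|e_n\|_{\mathcal D}\to0$. Both assertions about cores follow.

(iii) Let $K$ be compact and let $0\le f\in L^p$ satisfy $Gf\ge1$ on $K$. Take $0\le f_n\uparrow2f$ in $L^1\cap L^\infty$. The increasing open sets $\{Gf_n>1\}$ cover $K$, so one of them contains $K$. For that $n$, Theorem B gives
$$
\operatorname{cap}(K)\le\|F(Gf_n)\|_{\mathcal D}^p\le C\|f\|_p^p .
$$
For the second assertion, let $e\in\mathcal A$ equal $1$ near $K$ and put $f=|(\lambda-\mathcal L)e|$. Then $f$ is bounded, so $Gf$ is continuous. Since $Gf\ge e$ a.e. and $\mu$ has full support, $Gf\ge1$ on $K$. Thus $\operatorname{Cap}(K)\le\operatorname{cap}(K)$. Finally, $\Sigma$ is a countable union of compact sets. ∎

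It remains to compare $\operatorname{Cap}$ with Hausdorff measures. The next statement contains [HMS, Lemmas 4 and 5]. Its proof needs neither the minimax theorem nor Wolff's inequality.

**Proposition D.** *Let $P_t$ be strong Feller, with $Gf(x)=\int g(x,y)f(y)\,d\mu(y)$ for all $x$. Let $d\ge2p$ be real and let $\Sigma\subset X$ be closed.*

*(i) Suppose that for each $x\in\Sigma$ there is $c_x>0$ such that $\mu(B(x,r))\ge c_xr^d$ for small $r$, and $g(y,z)\ge c_x\varrho(y,z)^{2-d}$ for $y,z$ near $x$. If $\mathcal H^{h_*}(\Sigma)<\infty$, then $\operatorname{Cap}(\Sigma)=0$.*

*(ii) Suppose that $g\le C\varrho^{2-d}$ and that $\mu(B(x,r))\le Cr^d$ for all balls. If $\operatorname{Cap}(\Sigma)=0$, then $\mathcal H^h(\Sigma)=0$ for every gauge satisfying (1).*

*Proof.* (i) By countable subadditivity, it suffices to treat a subset $E\subset\Sigma$ on which the hypotheses hold with a uniform constant and a uniform radius. For $x\in E$ and small $t$, put $v_t=t^{d-2}\mathbf 1_{B(x,t)}/\mu(B(x,t))$. Then
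$$
Gv_t\ge c\ \text{ on }B(x,t),\qquad v_t\le Ct^{-2},\qquad \|v_t\|_1=t^{d-2}.
$$
For small $r$, let $N=1$ if $d>2p$, and $N=\lfloor\frac12\log_2\frac1r\rfloor$ if $d=2p$. Put
$$
f_{x,r}=\frac1N\sum_{j=0}^{N-1}v_{2^jr}.
$$
Then $Gf_{x,r}\ge c$ on $B(x,r)$. Applying (4) with $m=p$ and the largest ball first, we get
$$
\|f_{x,r}\|_p^p\le CN^{-p}\sum_{j=0}^{N-1}(2^jr)^{d-2p}\le Ch_*(r).
$$
Also $\|f_{x,r}\|_1\le(2^Nr)^{d-2}=o(h_*(r))$.

Cover $E$ by countably many balls $B(x_i,r_i)$ with $x_i\in E$, $r_i<1/n$ and $\sum_i h_*(r_i)\le\mathcal H^{h_*}(E)+1$. Set $f_n=\sup_if_{x_i,r_i}$. Then $Gf_n\ge c$ on $E$, $\|f_n\|_p\le C$ and $\|f_n\|_1\to0$. So $f_n\to0$ weakly in $L^p$. By Mazur's lemma, convex combinations of the $f_n$ tend to $0$ in norm. Their potentials are still at least $c$ on $E$, so $\operatorname{Cap}(E)=0$.

(ii) Suppose $\mathcal H^h(K)>0$ for some compact $K\subset\Sigma$. Frostman's lemma holds, as stated in Section 1, in every compact metric space [Ho]. Let $\nu$ be the resulting measure, and put $V(y)=\int g(x,y)\,d\nu(x)$.

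The contribution to $V$ from $\varrho(x,y)<\frac12$ lies in $L^q$ by Lemma 2. The remainder is bounded and has integral at most $1/\lambda$. Hence $V\in L^q$. Every $f\ge0$ with $Gf\ge1$ on $K$ satisfies
$$
1\le\int Gf\,d\nu\le\|V\|_q\|f\|_p ,
$$
so $\operatorname{Cap}(K)>0$. ∎
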